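\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist{itemsep=2pt,topsep=4pt}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{A short construction of equilateral-triangle-free sets\\ in finite planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma=\log_3(2.2202)$. Cheong, Pham, and Quang-Ham proved that
$\F_p^2$ has an equilateral-triangle-free subset of size $\gg p^{2\gamma}$
when $p\equiv11\pmod{12}$, and of size $\gg p^{1+\gamma}$ when
$p\equiv1\pmod{12}$. Their proof transfers to the plane a cap set found by
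computer search. We give a short, self-contained proof. One expansion in the
Eisenstein integers performs the transfer for both residue classes, and the
required cap set is constructed explicitly and verified by hand.
\end{abstract}

\section{Introduction}
Let $p>3$ be a prime, and put $\|(a,b)\|^2=a^2+b^2$ on $\F_p^2$. Points
$X,Y,Z\in\F_p^2$ form an \emph{equilateral triangle} if
\[
 \|X-Y\|^2=\|Y-Z\|^2=\|Z-X\|^2\ne0.
\]
Iosevich asked for the maximum size $F(p)$ of a subset of $\F_p^2$ with no
such triangle; see~\cite{cpq} for the question and its relation to the
finite-field simplex problem.

By a result of Bennett, Iosevich, and Pakianathan~\cite{bip}, the plane has
equilateral triangles only when $p\equiv\pm1\pmod{12}$, so these are the
primes of interest. Polansky~\cite{polansky} used base-seven expansions to
prove $F(p)\gg p^{\log_7 12}$. Cheong, Pham, and Quang-Ham~\cite{cpq}
recently improved the exponent by means of cap sets. They also deduced
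$F(p)=o(p^2)$ for these primes from the corners theorem, by a linear change
of variables. This note concerns their main theorem, the lower bound.

\subsection{Main results}
We give a new proof of the following statement.

\begin{theorem}[{\cite[Theorem~1.1]{cpq}}]\label{thm:main}
Let $\gamma=\log_3(2.2202)$. For some absolute constant $c>0$ and all primes
$p\equiv\pm1\pmod{12}$,
\[
 F(p)\ge c
 \begin{cases}
 p^{2\gamma},&p\equiv11\pmod{12},\\
 p^{1+\gamma},&p\equiv1\pmod{12}.
 \end{cases}
\]
\end{theorem}

A subset of an $\F_3$-vector space is a \emph{cap set} if any three of its
elements with sum zero are equal. Products of cap sets are cap sets, and so
are the slices of a cap set obtained by fixing some coordinates. The theorem
is an immediate consequence of two propositions.

\begin{proposition}\label{prop:transfer}
Let $n\ge1$, let $C\subseteq\F_3^n$ be a nonempty cap set, and write
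$|C|=3^{\delta n}$. Put $q=p$ if $p\equiv1\pmod{12}$, and $q=p^2$ if
$p\equiv11\pmod{12}$. Then
\[
 F(p)\ge |C|^{-3}\,p^2q^{\delta-1}.
\]
\end{proposition}

This is \cite[Proposition~1.2]{cpq} with a slightly better constant. The
proof there triangularizes a rotation matrix modulo $3$, passes through two
packing lemmas, and treats the residue classes separately. We work instead
with the single equation $x+\omega y+\omega^2z=0$, where $\omega$ is a
primitive cube root of unity. Modulo $1-\omega$ this \emph{is} the cap set
equation, and one size estimate serves both residue classes. The ideas of
using cap sets as digits, lifting congruences by a norm bound, and taking
unions of isotropic lines come from~\cite{cpq}. Our expansion is the
Eisenstein analogue of the one Korsky~\cite[Section~3]{korsky} used to avoid
isosceles right triangles in $\Z[i]$, following K\'arolyi and
Solymosi~\cite{ks}.

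\begin{proposition}\label{prop:cap}
For some $n\ge1$ there is a cap set $C\subseteq\F_3^n$ with $|C|>2.2202^n$.
\end{proposition}

In~\cite{cpq} such a cap set is quoted from Romera-Paredes et
al.~\cite{funsearch}, and a reader content to do the same needs only
Section~\ref{sec:transfer}. That construction, however, feeds a
computer-generated family of $237\,984$ words into the method of
Edel~\cite{edel} and Tyrrell~\cite{tyrrell}. In Section~\ref{sec:cap} we
prove Proposition~\ref{prop:cap} directly, with no use of a computer.

That proof has three steps, each with a precedent. The first is the
$512$-point cap set in $\F_3^8$ from \cite[Figure~4]{funsearch}, which we
rewrite over $\F_9$ so that a four-row table verifies it. The second glues
copies of this set along reflection-symmetric coordinates. Such gluing goes
back to Deuber, Erd\H{o}s, Gunderson, Kostochka, and Meyer~\cite{degkm} for
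sunflower-free families. We take it, and the idea of exploiting a reflection
of the $512$-point set, from Lu~\cite{lu}. The third step inserts zeros in
the pattern $1\cdots102\cdots2$ familiar from~\cite{cf,edel,tyrrell}; see
also Hametner and Tyrrell~\cite{ht}, who show that powers of a cap set can
always be improved. The constant in Proposition~\ref{prop:cap} is not a
record. Lu obtains $2.2292$ with a computer certificate, and reports an
announcement of $2.22175$ by Naslund, whose construction we have not seen.

\textbf{Notation.} The \emph{support} of a vector is the set of positions of
its nonzero coordinates, and its \emph{weight} is the size of its support.

\section{Proof of the transfer proposition}\label{sec:transfer}

\subsection{The triangle equation}
With $q$ as in Proposition~\ref{prop:transfer}, we have $\F_q=\F_p(\iota)$,
where $\iota^2=-1$. Thus the $\F_p$-linear map
\[
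 \ell:\F_p^2\longrightarrow\F_q,\qquad \ell(a,b)=a+\iota b,
\]
is onto. Since $q\equiv1\pmod3$, we may fix $\lambda\in\F_q$ with
$1+\lambda+\lambda^2=0$. Call $U\subseteq\F_q$ \emph{free} if
\[
 x+\lambda y+\lambda^2z=0,\qquad x,y,z\in U
 \quad\Longrightarrow\quad x=y=z.
\]

\begin{lemma}\label{lem:geometry}
If $U$ is free, then $\ell^{-1}(U)$ contains no equilateral triangle. Hence
$F(p)\ge p^2|U|/q$.
\end{lemma}

\begin{proof}
Suppose that $X,Y,Z$ form an equilateral triangle of squared side length
$\tau\ne0$, with images $x,y,z\in U$. Put $u=x-z$ and $v=y-z$. We have
$\|w\|^2=\ell(w)\ell'(w)$, where $\ell'(a,b)=a-\iota b$. So $u,v\ne0$, and
$\ell'$ sends $X-Z$ and $Y-Z$ to $\tau/u$ and $\tau/v$. The third side gives
$(u-v)(\tau/u-\tau/v)=\tau$, that is,
\[
 0=u^2-uv+v^2=(u+\lambda v)(u+\lambda^2v)
 =(x+\lambda y+\lambda^2z)(x+\lambda z+\lambda^2y).
\]
Whichever factor vanishes, we get $x=y=z$, contradicting $u\ne0$.
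\end{proof}

\subsection{Encoding a cap set by Eisenstein integers}
Let $\omega=(-1+\sqrt{-3})/2$ and $\pi=1-\omega$. Then $|\pi|=\sqrt3$ and
$\Z[\omega]/(\pi)=\F_3$. We represent the elements of $\F_3$ by the digits
$0,1,1+\omega$, which are at mutual distance $1$.

Let $\varphi:\Z[\omega]\to\F_q$ be the ring homomorphism with
$\varphi(\omega)=\lambda$. It is onto, because $\lambda\notin\F_p$ when
$p\equiv11\pmod{12}$. Its kernel therefore has index $q$. A nonzero
$s\in\Z[\omega]$ generates an ideal of index $|s|^2$, so
\begin{equation}\label{eq:lift}
 \varphi(s)=0,\quad |s|^2<q\quad\Longrightarrow\quad s=0.
\end{equation}

\begin{lemma}\label{lem:digits}
Let $C\subseteq\F_3^n$ be a cap set, and let $k\ge1$ satisfy
$3^{n(k+2)}\le q$. Then $\F_q$ has a free subset of size $|C|^k$.
\end{lemma}

\begin{proof}
Put $M=\pi^{k+2}$. Regard $a\in C^k$ as an array of digits $(a_{jr})$ with
rows $a_0,\ldots,a_{k-1}\in C$, and define
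\[
 f(a)=\varphi\Bigl(\sum_{r=0}^{n-1}M^r\sum_{j=0}^{k-1}\pi^ja_{jr}\Bigr).
\]
We show that $f(a)+\lambda f(b)+\lambda^2f(c)=0$ forces $a=b=c$. Then the
image of $f$ is free, and the case $b=c$ shows that $f$ is injective.

The equation says that $\varphi(s)=0$, where
\[
 s=\sum_{r=0}^{n-1}M^rs_r,\qquad s_r=\sum_{j=0}^{k-1}\pi^jd_{jr},\qquad
 d_{jr}=a_{jr}+\omega b_{jr}+\omega^2c_{jr}.
\]
As $d_{jr}=(a_{jr}-c_{jr})+\omega(b_{jr}-c_{jr})$ has modulus at most $2$,
\[
 |s_r|\le2\,\frac{3^{k/2}-1}{\sqrt3-1}\le|M|-1,
 \qquad\text{and so}\qquad |s|<|M|^n\le\sqrt q.
\]
By~\eqref{eq:lift}, $s=0$. Then every $s_r$ vanishes, since the first nonzero
one would be a multiple of $M$ of modulus less than $|M|$.

Suppose that $j$ is the first index for which $a_j,b_j,c_j$ are not all
equal. The earlier rows contribute nothing to $s_r$, so $\pi\mid d_{jr}$ for
every $r$. Since $\omega\equiv1\pmod\pi$, this means $a_j+b_j+c_j=0$ in
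$\F_3^n$, which is impossible in a cap set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $k=\lfloor(\log_3q)/n\rfloor-2$. There is a free set $U$ with
$|U|\ge|C|^k\ge|C|^{-3}q^\delta$: use Lemma~\ref{lem:digits} if $k\ge1$, and
take $U=\{0\}$ otherwise. Now apply Lemma~\ref{lem:geometry}.
\end{proof}

\section{Proofs of Proposition~\ref{prop:cap} and Theorem~\ref{thm:main}}
\label{sec:cap}

\subsection{A cap set in dimension eight}
Write $\F_9=\F_3(i)$ with $i^2=-1$. Its nonzero elements fall into two
classes, the squares $S=\{\pm1,\pm i\}$ and the nonsquares $N=(1+i)S$.
Suppose that $x+x'+x''=0$ with $x,x'$ in the same class. Then $x'=\pm x$ or
$x'=\pm ix$, and accordingly
\begin{equation}\label{eq:nine}
 x'^2=x^2\text{ and }x''\in\{0,x\},\qquad\text{or}\qquad
 x'^2=-x^2\text{ and $x''$ is in the other class.}
\end{equation}
In particular, $S$ and $N$ are cap sets, and so is $A=S\times S$. For
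$\sigma=\pm1$, define the twelve-point set
\[
 B_\sigma=(N\times\{0\})\cup\{(x,y)\in S\times N:\ y^2=\sigma ix^2\},
\]
and let $B'_\sigma$ be its image under $(x,y)\mapsto(y,x)$. Thus
$B'_+\cup B'_-=(\{0\}\times N)\cup(N\times S)$.

\begin{lemma}\label{lem:table}
Each $B_\sigma$ is a cap set, and there is no zero-sum triple in
$B_\sigma\times B_\sigma\times A$ or in $B_+\times B_-\times B'_\sigma$. The
same holds with $B$ and $B'$ exchanged.
\end{lemma}

\begin{proof}
Let $(x,y)\in B_\sigma$, $(x',y')\in B_{\sigma'}$, and $(x'',y'')$ have sum
zero. Up to exchanging the first two points, \eqref{eq:nine} leaves the
following possibilities.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
 y=y'=0 & y''=0,\text{ and }x''\in N\text{ only if }x=x'\\
 y\ne0,\ y'=0 & y''=-y\in N\text{ and }x''\notin\{0,x,-x\}\\
 yy'\ne0,\ \sigma=\sigma' & (x'',y'')\in(\{0,x\}\times\{0,y\})\cup(N\times S)\\
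 yy'\ne0,\ \sigma\ne\sigma' & (x'',y'')\in(\{0,x\}\times S)\cup(N\times\{0,y\})
\end{array}
\]
Here $x\in S$ and $y\in N$ in the last three rows, and the last two rows use
$y'^2/y^2=\sigma\sigma'x'^2/x^2$.

If $\sigma=\sigma'$, the first three rows show that $(x'',y'')\notin A$, and
that $(x'',y'')\in B_\sigma$ only when the three points coincide. (In the
second row, membership in $B_\sigma$ would require $x''^2=x^2$.) If
$\sigma\ne\sigma'$, rows one, two, and four show that
$(x'',y'')\notin B'_+\cup B'_-$. The last assertion follows by exchanging
the two coordinates.
\end{proof}

Let $K\subseteq\F_9^2\times\F_3^4$ consist of the pairs $(z,t)$ of two kinds:
\begin{itemize}
\item $t$ has weight one, and $z\in A$;
\item $t$ has weight three, and $z$ lies in $B'_+$, $B'_-$, $B_+$, or $B_-$
according as the zero coordinate of $t$ is $t_1$, $t_2$, $t_3$, or $t_4$.
\end{itemize}
Changing the sign of any one coordinate of $t$ preserves $K$.

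\begin{lemma}\label{lem:eight}
The set $K$ is a cap set.
\end{lemma}

\begin{proof}
Take three points of $K$ with sum zero, and consider the supports of their
$t$-parts. No position belongs to exactly one of the three supports. For
subsets of $\{1,2,3,4\}$ of size one or three, this leaves only three
patterns: two equal sets of size three together with a singleton, three
different sets of size three, or three equal sets. Lemma~\ref{lem:table}
excludes the first two. In the third, the points coincide, because
$\{\pm1\}$, $A$, $B_\pm$, and $B'_\pm$ are cap sets.
\end{proof}

\subsection{Gluing copies in a chain}
Put $V=\F_9^2\times\F_3^2\cong\F_3^6$, and write the points of $K$ as
$(w,t_3,t_4)$ with $w=(z,t_1,t_2)\in V$. For $r,s\in\{0,1\}$, let
$K_{rs}=\{w:(w,r,s)\in K\}$, and let $W$ be the union of these four slices.
From the definition of $K$,
\[
 |K_{00}|=16\cdot4=64,\qquad |K_{01}|=|K_{10}|=16+12\cdot4=64,\qquad
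 |K_{11}|=12\cdot4=48.
\]

\begin{lemma}\label{lem:chain}
Let $\rho=64+32\sqrt3$. For every $k\ge0$ there is a cap set
$P_k\subseteq W^k$ with $|P_k|\ge\rho^k/2$.
\end{lemma}

\begin{proof}
Let $P_0$ consist of the empty word, let $Q_0=\varnothing$, and put
\[
 P_{k+1}=(P_k\times K_{10})\cup(Q_k\times K_{00}),\qquad
 Q_{k+1}=(P_k\times K_{11})\cup(Q_k\times K_{01}).
\]
We show by induction that $G_k=(P_k\times\{0\})\cup(Q_k\times\{\pm1\})$ is a
cap set; $G_0$ is a single point. With $K_r=\{(w,t_4):(w,r,t_4)\in K\}$, we
have
\[
 G_{k+1}=(P_k\times K_1)\cup(Q_k\times K_0),
\]
and each of the two products is a cap set. Suppose that a zero-sum triple
has two points in the first product and one in the second. Inserting
$t_3=1,-1,0$ in their second components gives a nonconstant zero-sum triple
in $K$. If it has two points in the second product and one in the first,
appending $1,-1,0$ to their first components gives such a triple in $G_k$.
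Both are impossible, so $G_{k+1}$ is a cap set.

It follows that $P_k$ is a cap set disjoint from $Q_k$. Hence
\[
 \begin{pmatrix}|P_{k+1}|\\|Q_{k+1}|\end{pmatrix}
 =\begin{pmatrix}64&64\\48&64\end{pmatrix}
 \begin{pmatrix}|P_k|\\|Q_k|\end{pmatrix},
\]
which gives
$|P_k|=\frac12\bigl((64+32\sqrt3)^k+(64-32\sqrt3)^k\bigr)\ge\rho^k/2$.
\end{proof}

\subsection{Inserting zeros}
Lemma~\ref{lem:chain} gives the rate $\rho^{1/6}=2.219\ldots$ per dimension.
The small remaining gain comes from a second copy of $W$ inside $V$. If
$(z,t_1,t_2)\in W$ and $(t_1,t_2)$ has weight at most one, then $z$ lies in
\[
 A\cup B'_+\cup B'_-=(S\times S)\cup(N\times S)\cup(\{0\}\times N).
\]
If $(t_1,t_2)$ has weight two, then $z$ lies in
\[
 B_+\cup B_-=(S\times N)\cup(N\times\{0\}).
\]
Multiplication by $1+i$ exchanges $S$ and $N$, so it carries each of these
two sets to a set disjoint from itself. Also $W=-W$. The linear automorphism
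$g(z,t_1,t_2)=((1+i)z,t_1,t_2)$ of $V$ therefore satisfies
\begin{equation}\label{eq:disjoint}
 0\notin W+gW,\qquad 0\notin W\cup gW.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
Let $m=330$ and $L=100$. Cut each word of $P_{(m-1)L}$ into $L$ blocks of
$m-1$ letters. For each block, independently choose $j\in\{1,\ldots,m\}$ and
make the replacement
\[
 (w_1,\ldots,w_{m-1})\longmapsto
 (w_1,\ldots,w_{j-1},0,gw_j,\ldots,gw_{m-1}).
\]
Let $C\subseteq V^{mL}\cong\F_3^n$, where $n=6mL$, be the set of all words
obtained in this way. Each new block has exactly one zero letter, so the
choices and the original word can be recovered. Thus
\[
 |C|=m^L|P_{(m-1)L}|\ge\tfrac12(m\rho^{m-1})^L.
\]

Suppose that three words of $C$ have sum zero, and let $j_1\le j_2\le j_3$
be the positions of their zeros in some block. Unless $j_1=j_2=j_3$, the
letters in position $j_2$ are either two zeros and a nonzero letter, or one
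letter from each of $gW$, $\{0\}$, and $W$. Both
contradict~\eqref{eq:disjoint}. So the zeros are aligned in every block.
Deleting them and undoing $g$ gives a zero-sum triple in $P_{(m-1)L}$, and
the three words are equal. Hence $C$ is a cap set.

Finally, put $\theta=2.2202^6$. From $119.42<\rho<120$ and $\theta<119.78$
we get $\theta/\rho<1+1/m$, so $\theta^m<e\rho^m$. Therefore
\[
 m\rho^{m-1}>\frac{330}{120\,e}\,\theta^m>1.01\,\theta^m,
\]
and $|C|>\frac12(1.01)^{100}\,\theta^{mL}>2.2202^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:transfer} to the cap set $C$ just constructed.
It has $\delta>\gamma$, so $F(p)\ge c\,p^2q^{\gamma-1}$ with the absolute
constant $c=|C|^{-3}$. The right side equals $cp^{2\gamma}$ when $q=p^2$,
and $cp^{1+\gamma}$ when $q=p$.
\end{proof}

\end{document}
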